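# Universality and Equivalence of Unambiguous Pushdown Automata on Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** On finite words, it is decidable whether an unambiguous pushdown automaton accepts every input. We show that on infinite words this problem is undecidable, and in fact $\Pi^1_1$-complete, already for real-time Büchi automata with one counter and two letters. The same holds for inclusion, equivalence, regularity and determinizability. We also determine the degree of the equivalence problem for *deterministic* pushdown and two-tape Büchi automata, which was known to be undecidable. It is $\Pi^1_1$-complete even when one of the two automata is fixed.

## 1 Introduction

Pushdown automata on infinite words are a standard model of recursive programs that do not terminate. Few questions about their languages can be answered in general. Universality and equivalence are $\Pi^1_2$-complete, even if the stack is a single counter [9].

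On finite words, the usual remedy is to restrict nondeterminism. Equivalence is decidable for deterministic automata [20]. Universality is decidable for *unambiguous* automata, those with at most one accepting run on each word, because words can then be counted by counting runs [19, 4].

It is natural to ask how much these restrictions help on infinite words. Answering a question of Löding [13], Böhm, Göller, Halfon and Hofman [2] proved that equivalence of deterministic Büchi one-counter automata is undecidable. To our knowledge, two problems have remained open. Is universality decidable for unambiguous automata? And how hard is deterministic equivalence, in particular, is it arithmetical?

We settle both with one construction. Read an infinite word over $\{a,\#\}$ as a sequence of numbers,

$$a^{n_0}\#\,a^{n_1}\#\,a^{n_2}\#\cdots \tag{1.1}$$

and consider the language

$$K=\{\,w : n_t \text{ is odd for infinitely many } t,\text{ and } n_{2i}\ne n_{2i+1}\text{ for infinitely many } i\,\}. \tag{1.2}$$

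A deterministic one-counter automaton recognizes $K$ by comparing $n_0$ with $n_1$, then $n_2$ with $n_3$, and so on.

Now let $R$ be a relation that can also be tested with one counter, and consider a second automaton. Whenever it finds $n_{2i}\neq n_{2i+1}$, it turns to the pairs $(n_{2i+1},n_{2i+2})$ further on and tests them for membership in $R$. Whenever such a test fails, it turns back. It accepts if it sees infinitely many odd numbers and tests $R$ infinitely often.

This automaton accepts all of $K$. It accepts another word only if, from some point on, that word passes *both* kinds of test. Hence the two automata can differ only on words that encode an infinite $R$-chain, although neither automaton verifies such a chain. Since one language contains the other, the words on which they agree form an unambiguous language.

**Contributions and structure of the paper.** After fixing the models (Section 2), we make this construction precise (Section 3) and apply it to decision problems (Section 4). The main results are the following.

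| Problem | Finite words | Infinite words, before | Here |
|---|---|---|---|
| Universality, unambiguous pushdown | decidable [19] | open | $\Pi^1_1$-complete |
| Equivalence, deterministic pushdown | decidable [20] | undecidable [2] | $\Pi^1_1$-complete |
| Equivalence, deterministic two-tape | decidable [1] | undecidable [15] | $\Pi^1_1$-complete |

We also show that deterministic pushdown equivalence is decidable as soon as one of the two languages is a Boolean combination of open sets. Section 5 covers related work and Section 6 lists some remaining questions. All proofs are in the appendices.

## 2 Automata on Infinite Words

**Pushdown automata.** A *Büchi pushdown automaton* is a pushdown automaton, possibly with $\varepsilon$-moves, in which some transitions are marked as accepting. A *run* on an infinite word $w$ is an infinite sequence of consecutive transitions that starts in the initial configuration and reads all of $w$. It is *accepting* if it uses accepting transitions infinitely often. We write $L(A)$ for the set of words on which $A$ has an accepting run, and call $A$ *unambiguous* if no word has two.

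Marking states instead of transitions makes no difference, since a state can record whether the last transition was marked.

For deterministic automata we also consider parity acceptance. We assume the usual normal form in which a deterministic automaton has a run on every infinite word [6]. A language is *deterministic* if a deterministic parity pushdown automaton accepts it. This class contains the $\omega$-regular languages and is closed under complement.

**One-counter automata.** Our lower bounds use a much smaller model over $\Sigma=\{a,\#\}$.

**Definition 2.1 (one-counter automaton).** An *OCA* has finitely many states and a counter ranging over $\mathbb N$, initially $0$. Each transition reads one letter, specifies whether the counter is zero or positive, and adds $-1$, $0$ or $1$ to it. A zero counter is never decremented. Acceptance is by a Büchi condition. A *DOCA* is an OCA with exactly one transition for each state, letter and outcome of the zero test.

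The following observation connects equivalence with universality.

**Proposition 2.2.** *From DOCAs $A$ and $B$ with $L(B)\subseteq L(A)$ one can compute an unambiguous OCA accepting $\Sigma^\omega\setminus(L(A)\setminus L(B))$.*

**The analytical hierarchy.** A predicate is $\Pi^1_1$ if it has the form $\forall\rho\,P$, where $\rho$ ranges over $\mathbb N^{\mathbb N}$ and $P$ is arithmetical. Such predicates are closed under conjunction, disjunction, number quantifiers and universal function quantifiers. A sequence is *hyperarithmetical* (in $w$) if its graph and the complement of its graph are both $\Pi^1_1$ (in $w$). Completeness refers to computable many-one reductions. A *tree* is a prefix-closed subset of $\mathbb N^*$.

We use three classical results of Kleene; see [18, Chapter 16] and [17, Theorem 4D.3].

**Fact 2.3.**

1. *For every $\Pi^1_1$ set $S\subseteq\mathbb N$ one can compute from $e$ a decision procedure for a tree $T_e$ such that $e\in S$ if and only if $T_e$ has no infinite branch.*
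2. *Some decidable tree has an infinite branch but no hyperarithmetical one.*
3. *If $P(e,w,\rho)$ is arithmetical, then "$P(e,w,\rho)$ holds for some $\rho$ hyperarithmetical in $w$" is a $\Pi^1_1$ predicate of $e$ and $w$.*

## 3 Watching a Sequence with One Counter

**Links and faults.** A word with infinitely many $\#$ has the form (1.1). We call $a^{n_t}\#$ its *block $t$*, the number $n_t$ the *value* of this block, and $(n_t,n_{t+1})$ its *link $t$*. A word is *recurrent* if it has this form and infinitely many of its values are odd.

Given $R\subseteq\mathbb N\times\mathbb N$, the set of *faults* of $w$ is

$$F_R(w)=\{t\text{ even}: n_t\neq n_{t+1}\}\ \cup\ \{t\text{ odd}: (n_t,n_{t+1})\notin R\}.$$

Thus $K$ is the set of recurrent words with infinitely many even faults, whatever $R$ is. A *recurrent chain* of $R$ is an infinite sequence $c_0,c_1,\dots$ with $(c_i,c_{i+1})\in R$ for all $i$ and with infinitely many odd terms.

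**Definition 3.1 (checker).** A *checker* for $R$ is a DOCA with the following behavior on each finite word $a^n\#a^{n'}\#$. The last transition is accepting if and only if $(n,n')\in R$, and in that case the counter ends at $0$.

**Example 3.2.** A checker for equality counts up on the first block and down on the second. If it is asked to decrement a zero counter, it records a failure. It accepts at the second $\#$ if there was no failure and the counter is zero. Ignoring one letter $a$ in one of the blocks, and failing if there is none, gives checkers for $\mathit{Succ}=\{(n,n+1)\}$ and $\mathit{Pred}=\{(n+1,n)\}$. ■

**Watches.** Checking link $t$ consumes block $t+1$, so the next link available is $t+2$. After a failed check the counter may need to be emptied, and any finite number of links may pass unseen. The next definition records all that we need to know about the links that do get checked.

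**Definition 3.3 (watch).** A *watch* of $F\subseteq\mathbb N$ is an infinite sequence $t_0<t_1<\cdots$ such that $t_{k+1}=t_k+2$ whenever $t_k\notin F$. It is *steady* if every $t_k$ is even. It is *hopping* if $t_0$ is odd and $t_{k+1}-t_k$ is odd whenever $t_k\in F$.

**Lemma 3.4.** *A steady watch of $F$ has infinitely many terms in $F$ if and only if $F$ has infinitely many even elements. For a hopping watch of $F$, the following hold.*

1. *If $F$ has infinitely many even elements, then the watch has infinitely many odd terms.*
2. *If $F$ is empty, then all terms of the watch are odd.*
3. *If the watch has infinitely many odd terms and $F$ has finitely many even elements, then $F$ is finite.*

Item 3 is the important one, because its conclusion concerns the links of both parities.

**Theorem 3.5.** *Some DOCA $A_K$ accepts $K$. From a checker for $R$ one can compute a DOCA $A_R$ such that:*

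1. *$K\subseteq L(A_R)$;*
2. *if $c_0,c_1,\dots$ is a recurrent chain of $R$, then the word with values $c_0,c_0,c_1,c_1,\dots$ is in $L(A_R)\setminus K$;*
3. *if $w\in L(A_R)\setminus K$, then $w$ has the form (1.1) and $n_{2i},n_{2i+2},n_{2i+4},\dots$ is a recurrent chain of $R$ for some $i$.*

*In particular, $L(A_R)=K$ if and only if $R$ has no recurrent chain.*

**Example 3.6.** The relation $\mathit{Pred}$ has no infinite chain, so $A_{\mathit{Pred}}$ accepts exactly $K$.

The automaton $A_{\mathit{Succ}}$ also accepts the word with values $1,1,2,2,3,3,\dots$, on which it checks links $1,3,5,\dots$. On the values $1,1,2,2,7,7,8,8,9,9,\dots$ it finds the only fault at link $3$, goes on with links $6,8,10,\dots$, and rejects.

By item 3, every word of $L(A_{\mathit{Succ}})\setminus K$ has unbounded values. So $A_{\mathit{Succ}}$ and $A_K$ are inequivalent but agree on all ultimately periodic words. ■

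## 4 Decision Problems

The chain in Theorem 3.5(3) starts at a value over which we have no control. We therefore need a relation whose recurrent chains are meaningful wherever they start. We use the step relation of a counter machine that clears its workspace each time it extends a branch of a tree.

**Proposition 4.1.** *From a decision procedure for a tree $T$ one can compute a checker for a relation $R_T$ such that:*

1. *if $T$ has an infinite branch, then $R_T$ has a recurrent chain;*
2. *every recurrent chain of $R_T$ is unbounded and computes an infinite branch of $T$.*

Together with Theorem 3.5, this determines the degree of deterministic equivalence.

**Theorem 4.2 (deterministic equivalence).** *It is $\Pi^1_1$-complete to decide whether a given DOCA accepts the fixed language $K$. Equivalence is $\Pi^1_1$-complete for DOCAs and for deterministic Büchi or parity pushdown automata.*

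Next we turn to unambiguous automata. Each problem below is understood as the set of unambiguous automata, or pairs of them, with the stated property. Our reductions only produce unambiguous automata, so the hardness does not come from testing unambiguity.

**Theorem 4.3 (unambiguous automata).** *The following problems are $\Pi^1_1$-complete, both for unambiguous Büchi pushdown automata and for unambiguous OCAs over two letters:*

1. *Is $L(U)=\Sigma^\omega$?*
2. *Is $L(U)\subseteq L(U')$? Is $L(U)=L(U')$?*
3. *Is $L(U)$ $\omega$-regular? Is $L(U)$ deterministic?*

On finite words, a failure of universality is witnessed by a word that can be found by search. On infinite words, all witnesses may be far from computable.

**Corollary 4.4.** *Some unambiguous OCA accepts every hyperarithmetical word and is not universal. Some DOCA is inequivalent to $A_K$ but agrees with it on every hyperarithmetical word.*

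Lemma 3.4 does not depend on how links are checked. If the even and odd blocks are placed on separate tapes, a finite control suffices. A *deterministic two-tape Büchi automaton* is a deterministic finite automaton in which each state specifies the tape to be read next. It accepts a pair of infinite words if its run reads both completely and uses accepting transitions infinitely often.

**Theorem 4.5 (two tapes).** *Equivalence of deterministic two-tape Büchi automata is $\Pi^1_1$-complete, even if one of the two automata is fixed.*

All these constructions distinguish finitely many events from infinitely many. Our last result shows that *both* languages must do so for deterministic pushdown equivalence to be undecidable. A set is *open* if it has the form $W\Sigma^\omega$ with $W\subseteq\Sigma^*$.

**Theorem 4.6.** *There is an algorithm that decides equivalence of two deterministic parity pushdown automata, provided that at least one of them accepts a Boolean combination of open sets.*

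The hypothesis holds if one automaton is *weak*, meaning that acceptance depends only on the set of states visited at least once.

## 5 Related Work

**Equivalence on infinite words.** The closest work is that of Böhm, Göller, Halfon and Hofman [2]. Löding and Spinrath [15] adapt their construction to deterministic two-tape Büchi automata, by a reduction from intersection emptiness for relations on finite words. The idea of letting an automaton switch between two tests when one fails comes from these works.

Our construction applies the two tests to overlapping links of one infinite computation. This is what takes the problem beyond the arithmetical hierarchy. We also compare the switching automaton with a fixed automaton whose language it contains, which is what yields the results on unambiguous automata.

Löding and Repke [14] prove that equivalence is decidable when both automata are weak, by reduction to Sénizergues's theorem [20]. Theorem 4.6 is a modest extension that follows the same strategy.

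**Unambiguous automata.** Clemente [4] studies the complexity of universality for unambiguous grammars on finite words. On infinite words, Finkel and Simonnet [11] show that unambiguous context-free languages are Borel, and Finkel [10] gives the effective version for Turing machines. Our upper bounds are a uniform version of that argument. The problems of Theorem 4.3 are $\Pi^1_2$-complete without unambiguity [9], so unambiguity lowers their degree by exactly one level.

**High undecidability.** Encoding infinite branches of trees as recurrent computations is a standard source of analytical lower bounds [12]. Coding several counters by prime exponents goes back to Minsky [16]. Splitting the steps of a computation into even and odd ones is the classical method for intersections of context-free languages.

## 6 Concluding Remarks

We have shown that neither unambiguous universality nor deterministic equivalence is arithmetical on infinite words. Both are $\Pi^1_1$-complete, and the hardness needs only one counter, two letters and a Büchi condition.

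Some cases are not covered. Our unambiguous automata use the Büchi condition in an essential way, and we do not know whether universality is decidable for unambiguous co-Büchi pushdown automata. Between Theorems 4.2 and 4.6 lie the deterministic languages in the Borel class $\boldsymbol\Delta^0_2$ that are not Boolean combinations of open sets. Finally, the construction relies on being able to disregard finitely many faults. It therefore says nothing about equivalence of unambiguous grammars on finite words.

## A Supplement to Sections 2 and 3

**Proof of Proposition 2.2.** Take the disjoint union of $B$ and two copies $A_1,A_2$ of $A$.

- In $A_1$, no transition is accepting.
- In $A_2$, the accepting transitions of $A$ are deleted and all others are made accepting.
- For each accepting transition of $A$, add a non-accepting copy from its source in $A_1$ to its target in $A_2$.

A run may start in the initial state of $B$, $A_1$ or $A_2$. This choice is implemented by a fresh initial state carrying copies of their outgoing transitions.

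An accepting run that does not start in $B$ follows the run of $A$, enters $A_2$, and never blocks there. This is possible exactly when $A$ uses finitely many accepting transitions, that is, when $w\notin L(A)$. Such a run is unique. It must start in $A_2$ if $A$ uses no accepting transition, and otherwise it must cross from $A_1$ on the last one.

There is one accepting run starting in $B$ if $w\in L(B)$, and none otherwise. Since $L(B)\subseteq L(A)$, the two cases exclude each other. The automaton is thus unambiguous and accepts $L(B)\cup(\Sigma^\omega\setminus L(A))$. ∎

**Proof of Lemma 3.4.** We use the following observation. If $t_k\notin F$ for all $k\ge k_0$, then these terms are all the numbers $t_{k_0}+2j$ with $j\ge0$. Hence $F$ has finitely many elements of the parity of $t_{k_0}$.

For a steady watch, one implication is immediate and the other is the observation. Now consider a hopping watch. Its parity changes exactly after the terms that lie in $F$.

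*Item 1.* Suppose that almost all terms are even. Then the parity changes finitely often, so almost no term is in $F$. By the observation, $F$ has finitely many even elements.

*Item 2.* The parity never changes and $t_0$ is odd.

*Item 3.* Choose $N$ larger than all even elements of $F$. If some term $t_k\ge N$ were even, then it would be outside $F$, and by induction all later terms would be even. This contradicts the hypothesis, so almost all terms are odd. The parity therefore changes finitely often, and almost no term is in $F$. By the observation, $F$ has finitely many odd elements. Hence $F$ is finite. ∎

**Proof of Theorem 3.5.** Let $C_0$ be the checker for equality and $C_1$ the given checker for $R$. We describe a deterministic *monitor*. Its finite control stores:

- the parity of the index of the current block;
- whether any letter of this block has been read, and the parity of the number read;
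- a *mode* $\mu\in\{0,1\}$;
- either the flag *idle*, or a state of $C_\mu$ together with the number of $\#$ fed to it.

The monitor is initially idle. It processes each letter as follows.

- Suppose it is idle, the counter is zero, and the letter is the first of a block $t\equiv\mu\pmod 2$. Then it starts $C_\mu$ on this letter. We say that it *launches at $t$*.
- If it is idle in any other situation, it decrements the counter, unless the counter is zero.
- If a checker is running, it feeds the letter to the checker. If this is the checker's second $\#$, the monitor becomes idle. If moreover the checker's transition is not accepting, we say that the monitor *raises an alarm*.

The *steady monitor* is always in mode $0$. It does not use $C_1$, so it does not depend on $R$. The *hopping monitor* starts in mode $1$ and changes mode at every alarm.

Let $w$ have infinitely many $\#$. Every check ends after two blocks. Every idle period also ends, because the counter reaches zero and stays there, and a block of the required parity then begins. So there are infinitely many launches $t_0<t_1<\cdots$, and $t_0$ is the initial mode.

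The check launched at $t_k$ raises an alarm if and only if $t_k\in F_R(w)$. If there is no alarm, the counter is zero at the start of block $t_k+2$ and the mode is unchanged, so $t_{k+1}=t_k+2$. In all cases $t_{k+1}$ has the parity of the mode after the check. The launches of the two monitors thus form a steady and a hopping watch of $F_R(w)$, respectively.

Let $A_K$ be the steady monitor, accepting if it raises infinitely many alarms and completes infinitely many blocks of odd value. Let $A_R$ be the hopping monitor, accepting if it launches infinitely often in mode $1$ and completes infinitely many blocks of odd value. Each conjunction becomes a single Büchi condition by adding a bit that waits for the two events in turn.

Both automata reject every word that is not recurrent. By Lemma 3.4 for steady watches, $L(A_K)=K$. We check the three items.

*Item 1.* This is Lemma 3.4(1).

*Item 2.* The word is recurrent and has no faults. It is accepted by Lemma 3.4(2), and it is not in $K$.

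*Item 3.* The word $w$ is recurrent and has finitely many even faults, and the hopping watch has infinitely many odd terms. By Lemma 3.4(3), $F_R(w)$ is finite. Choose $i$ such that all faults are below $2i$. For $k\ge i$ we have $n_{2k}=n_{2k+1}$ and $(n_{2k+1},n_{2k+2})\in R$, so $(n_{2k})_{k\ge i}$ is a chain. It has infinitely many odd terms because $w$ is recurrent. ∎

## B Proof of Proposition 4.1

**The machine.** A *counter machine* has finitely many states, counters $1,\dots,d$, and finitely many rules $(q,\mathit{op},q')$. The operation $\mathit{op}$ is $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$. A rule with $\mathrm{dec}_i$ applies only if counter $i$ is positive, and one with $\mathrm{zero}_i$ only if it is zero. Deterministic counter machines compute all computable functions when their working counters start at zero [16].

Fix a computable bijection $\langle\cdot\rangle:\mathbb N^*\to\mathbb N$. From the procedure for $T$ we build a machine $M$ with a distinguished state $q_*$. From $q_*$, with $\langle\sigma\rangle$ in counter $1$ and arbitrary values in the others, $M$ does the following without visiting $q_*$ on the way.

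1. It sets every counter other than counter $1$ to zero.
2. It increments counter $2$ a nondeterministically chosen number $k$ of times.
3. It decides whether $\sigma k\in T$. If not, it stops. Otherwise it puts $\langle\sigma k\rangle$ in counter $1$ and returns to $q_*$.

If $T$ has an infinite branch, then $M$ has a computation that visits $q_*$ infinitely often. It starts in $q_*$ with $\langle\varepsilon\rangle$ in counter $1$ and guesses the entries of the branch.

Conversely, take a computation from *any* configuration that visits $q_*$ infinitely often. At these visits counter $1$ holds $\langle\sigma_0\rangle,\langle\sigma_1\rangle,\dots$, where each $\sigma_{i+1}$ is in $T$ and extends $\sigma_i$ by one entry. Since $T$ is prefix-closed, the $\sigma_i$ determine an infinite branch. Their codes are pairwise distinct, so counter $1$ is unbounded.

**The relation.** Let $p_1,\dots,p_d$ be distinct primes and let $P$ be their product. Every integer $j\ge1$ represents a valuation, in which counter $i$ is the exponent of $p_i$ in $j$. We say that a rule *takes $j$ to $j'$* if:

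- $j'=p_ij$, for the operation $\mathrm{inc}_i$;
- $j=p_ij'$, for $\mathrm{dec}_i$;
- $j'=j$ and $p_i\nmid j$, for $\mathrm{zero}_i$.

Choose an even number $m$ and distinct numbers $r(\delta)\in\{0,\dots,m-1\}$ for the rules $\delta$, such that $r(\delta)$ is odd exactly when the source of $\delta$ is $q_*$. Let $R_T$ consist of the pairs

$$\bigl(mj+r(\delta),\ mj'+r(\delta')\bigr)$$

such that $j,j'\ge1$, the rule $\delta$ takes $j$ to $j'$, and the target of $\delta$ is the source of $\delta'$.

Every infinite chain of $R_T$ decodes effectively to an infinite computation of $M$, and every infinite computation arises in this way. Since $m$ is even, the odd terms of a chain correspond to the visits to $q_*$. Items 1 and 2 now follow from the properties of $M$.

**The checker.** Let $B=P^2$. We may use a counter $v$ that changes by up to $B$ in one step and for which $\min(v,B)$ is visible. Indeed, write $v=Bh+e$ with $0\le e<B$, and keep $h$ in the real counter and $e$ in the control. Then $h$ changes by at most $1$ in each step, and $\min(v,B)$ is $e$ if $h=0$ and $B$ otherwise.

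On input $a^n\#a^{n'}\#$, put $j=\lfloor n/m\rfloor$ and $j'=\lfloor n'/m\rfloor$. In the first block the checker adds $P$ after every $m$ letters $a$, reaching $v=Pj$. Its control tracks $n\bmod mP$ and whether $n\ge m$.

At the first $\#$ it records a failure in each of these cases:

- $j=0$;
- $n\bmod m$ is not $r(\delta)$ for any rule $\delta$;
- $n\bmod m=r(\delta)$, where $\delta$ has operation $\mathrm{zero}_i$ and $p_i\mid j$.

Otherwise it sets $\kappa$ to $P/p_i$, $Pp_i$ or $P$, according to whether the operation of $\delta$ is $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$. Note that $\kappa\le B$.

In the second block it subtracts $\kappa$ after every $m$ letters $a$, and records a failure instead if $v<\kappa$. After a failure it leaves the counter unchanged. It accepts at the second $\#$ if there was no failure, $v=0$, and $n'\bmod m=r(\delta')$ for a rule $\delta'$ whose source is the target of $\delta$.

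The subtractions succeed and end at zero exactly when $Pj=\kappa j'$. This is the equation required of $j$ and $j'$, and it implies $j'\geq1$. On acceptance $v=0$, so the real counter is zero as well. ∎

## C Proof of Theorems 4.2 and 4.3 and Corollary 4.4

**Upper bounds.** For a deterministic automaton, the run is computable from the input word. Membership is therefore arithmetical, uniformly in the automaton and the word, and equivalence is $\Pi^1_1$.

For a Büchi pushdown automaton $U$, let $\mathrm{Acc}(U,w,\rho)$ say that $\rho$ codes an accepting run of $U$ on $w$. This predicate is arithmetical, so unambiguity is $\Pi^1_1$. The predicate $w\notin L(U)$ is $\forall\rho\,\neg\mathrm{Acc}(U,w,\rho)$, which is also $\Pi^1_1$.

Suppose that $U$ is unambiguous and $\rho$ is its accepting run on $w$. Then

$$\rho(i)=k\iff\forall\rho'\,\bigl(\mathrm{Acc}(U,w,\rho')\Rightarrow\rho'(i)=k\bigr),$$

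and likewise with $\ne$ in place of $=$. So $\rho$ is hyperarithmetical in $w$. For unambiguous $U$, it follows that $w\in L(U)$ if and only if $\mathrm{Acc}(U,w,\rho)$ holds for some $\rho$ hyperarithmetical in $w$. By Fact 2.3(3), this is a $\Pi^1_1$ predicate of $U$ and $w$.

Both membership and non-membership are thus uniformly $\Pi^1_1$ for unambiguous automata. Quantifying universally over $w$ gives the upper bounds for universality, inclusion and equivalence. Regularity and determinizability assert equivalence with some deterministic parity automaton, finite or pushdown respectively. This adds only a number quantifier.

**Lower bounds.** Given a decidable tree $T$, let $A_T$ be the automaton of Theorem 3.5 for $R_T$, and put $D_T=L(A_T)\setminus K$. By Theorem 3.5 and Proposition 4.1:

- (a) $D_T$ is empty if and only if $T$ has no infinite branch;
- (b) every word of $D_T$ has infinitely many blocks, has unbounded values, and computes an infinite branch of $T$.

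Since $K\subseteq L(A_T)$, property (a) and Fact 2.3(1) show that deciding $L(A_T)=K$ is $\Pi^1_1$-hard. This proves Theorem 4.2.

Apply Proposition 2.2 to $A_T$ and $A_K$. We obtain an unambiguous OCA $U_T$ with $L(U_T)=\Sigma^\omega\setminus D_T$. By (a), universality is $\Pi^1_1$-hard. So are inclusion and equivalence, by comparison with a fixed universal automaton.

If $D_T$ is empty, then $L(U_T)$ is $\omega$-regular and deterministic. Conversely, suppose that $L(U_T)$ is deterministic, which is the case if it is $\omega$-regular. Then its complement $D_T$ is deterministic, and hence $\omega$-context-free. Every such language is a finite union of sets $VW^\omega$ [5], so if it is nonempty it contains an ultimately periodic word. By (b), $D_T$ contains no such word, so it is empty. This proves Theorem 4.3.

For Corollary 4.4, take the tree $T$ of Fact 2.3(2). By (a), $D_T$ is nonempty. Anything computable from a hyperarithmetical word is hyperarithmetical, so by (b) the set $D_T$ contains no hyperarithmetical word. The automata $U_T$ and $A_T$ are as required. ∎

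## D Proof of Theorem 4.5

Membership is again uniformly arithmetical, which gives the upper bound. For the lower bound we keep the notation of Appendix B.

A pair of words with infinitely many $\#$ each determines a single word $w$. Its even blocks are those of the first tape and its odd blocks are those of the second. The two blocks of any link then lie on different tapes.

**Comparing two blocks.** Let $\alpha,\beta\ge1$ be fixed and coprime. We claim that a finite control can consume two blocks with values $n,n'$ on different tapes and decide whether

$$\alpha\lfloor n/m\rfloor=\beta\lfloor n'/m\rfloor. \tag{D.1}$$

It proceeds in rounds, each reading $\beta m$ letters $a$ of the first block and then $\alpha m$ letters $a$ of the second. As soon as it meets a $\#$, it reads the rest of the other block.

Suppose that $h$ rounds are completed, and put $e=n-h\beta m$ and $e'=n'-h\alpha m$. Then $e<\beta m$ or $e'<\alpha m$, and (D.1) is equivalent to $\alpha\lfloor e/m\rfloor=\beta\lfloor e'/m\rfloor$. By coprimality, this holds exactly when $e<m$ and $e'<m$, which bounded counting can determine. With $1$ in place of $\alpha$, $\beta$ and $m$, the same procedure tests equality.

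**Checking odd links.** Once the rule $\delta$ is known, membership in $R_T$ amounts to an equation (D.1) with $(\alpha,\beta)$ equal to $(p_i,1)$, $(1,p_i)$ or $(1,1)$, together with finite-state conditions on $n$ and $n'$.

However, $\delta$ is determined by $n_t\bmod m$, which is known only after block $t$ has been read. We therefore take it from the preceding block and enlarge the set of faults to

$$F'=F_{R_T}(w)\cup\{t\text{ odd}: n_{t-1}\not\equiv n_t\pmod m\}.$$

Given $n_{t-1}\bmod m$ for an odd $t$, a finite control can decide whether $t\in F'$ while consuming blocks $t$ and $t+1$. If the given residue is not the number of a rule, it consumes both blocks and reports a fault. Otherwise it runs the test for that rule, and also verifies that $n_t$ has the given residue.

The set $F'$ contains $F_{R_T}(w)$ and has the same even elements. It is empty when $F_{R_T}(w)$ is empty, since then $n_{t-1}=n_t$ for every odd $t$.

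**The automata.** The first automaton checks links $0,2,4,\dots$ for equality. It accepts if it finds infinitely many faults and completes infinitely many blocks of odd value. It does not depend on $T$.

The second automaton skips block $0$ and checks link $1$. After checking link $t$, it checks link $t+2$ if $t\notin F'$. Otherwise it skips block $t+2$ and checks link $t+3$. It computes the residue modulo $m$ of each block it consumes, so it knows $n_{t-1}\bmod m$ when it starts on link $t$. The links it checks form a hopping watch of $F'$. It accepts if it checks infinitely many odd links and completes infinitely many blocks of odd value.

If either tape has finitely many $\#$, both automata complete finitely many blocks and reject. Otherwise both read the tapes completely, and the first accepts exactly when $w\in K$.

We now apply Lemma 3.4 to $F'$ as in the proof of Theorem 3.5. The second automaton accepts whenever the first does. It accepts some further pair if and only if $R_T$ has a recurrent chain. So the two automata are equivalent if and only if $T$ has no infinite branch, and Fact 2.3(1) concludes the proof. ∎

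## E Proof of Theorem 4.6

Here $\Sigma$ is an arbitrary finite alphabet. We use Hausdorff's difference chain [8, §22]. For $L\subseteq\Sigma^\omega$, let $L_i$ be $L$ for odd $i$ and $\Sigma^\omega\setminus L$ for even $i$. Define a decreasing sequence of closed sets by

$$C_0(L)=\Sigma^\omega,\qquad C_{i+1}(L)=\overline{C_i(L)\cap L_{i+1}},$$

where the bar denotes topological closure.

**Lemma E.1.** *If $L$ is a Boolean combination of $h$ open sets, then $C_{h+2}(L)=\emptyset$.*

*Proof.* Let $S(w)$ be the collection of those open sets that contain $w$. It determines whether $w\in L$. We show by induction on $i\ge1$ that $|S(w)|\le h-i+1$ on $C_i(L)$. The case $i=1$ is clear.

Let $w\in C_i(L)\cap L_{i+1}$. Then $w$ is a limit of words $w'\in C_{i-1}(L)\cap L_i\subseteq C_i(L)$. For $w'$ close to $w$ we have $S(w)\subseteq S(w')$. The inclusion is strict, because exactly one of $w,w'$ is in $L$. Hence $|S(w)|\le h-i$. This condition defines a closed set, so it holds on all of $C_{i+1}(L)$. For $i=h+2$ the bound is negative, so the set is empty. ∎

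**Lemma E.2.** *If $C_k(L)=\emptyset$, then $L=L'$ if and only if $C_i(L)=C_i(L')$ for all $i\le k$.*

*Proof.* One direction is immediate. For the other, given $w$, let $i<k$ be the largest index with $w\in C_i(L)$. Since $w\notin C_{i+1}(L)$, we have $w\notin L_{i+1}$. So $w\in L$ exactly when $i$ is odd. The same argument applies to $L'$, with the same $i$. ∎

**Lemma E.3.** *From a deterministic parity pushdown automaton $A$ and a number $i$, one can compute a deterministic pushdown automaton on finite words that accepts the prefixes of the words in $C_i(L(A))$.*

*Proof.* Let $Y_0$ be the set of all configurations. Let $Y_{i+1}$ be the set of configurations with an infinite path that stays in $Y_i$ and is accepting if $i+1$ is odd, rejecting if $i+1$ is even.

For a pushdown system and an LTL formula whose atomic propositions denote regular sets of configurations, the set of configurations having a path that satisfies the formula is effectively regular [3, 7]. By induction, each $Y_i$ is effectively regular.

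A configuration $c$ reached after reading $u$ accepts $L(c)=u^{-1}L(A)$. Taking a residual commutes with Boolean operations and with closure, so $C_i(L(c))=u^{-1}C_i(L(A))$.

We claim that a reachable $c$ is in $Y_i$ if and only if $C_i(L(c))\neq\emptyset$. This is clear for $i=0$, so assume it for $i$. Since $C_i(L(c))$ is closed, it contains $v$ exactly when every prefix of $v$ has an extension in it. By the induction hypothesis, this means that the run from $c$ on $v$ stays in $Y_i$. In our normal form, every infinite path from $c$ is a run on an infinite word. Thus $c\in Y_{i+1}$ exactly when $C_i(L(c))$ meets $L(c)_{i+1}$, which proves the claim.

So $u$ is a prefix of a word in $C_i(L(A))$ exactly when it leads $A$ into $Y_i$. A deterministic pushdown automaton can test this by storing with each stack symbol the state of a finite automaton for $Y_i$ that reads the stack from the bottom. ∎

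**Proof of Theorem 4.6.** Given $A$ and $B$, construct the automata of Lemma E.3 for $i=0,1,2,\dots$ until $C_k(L(A))$ or $C_k(L(B))$ is empty. Emptiness is decidable, and the search ends by Lemma E.1.

Two closed sets are equal exactly when they have the same prefixes. By Lemma E.2, it remains to perform $k+1$ equivalence tests between deterministic pushdown automata on finite words. These are decidable by Sénizergues's theorem [20]. ∎
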